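\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\bproof}{\paragraph{\bf Proof.}}
\newcommand{\eproof}{\hfill$\square$\medskip}

\begin{document}
\title{Counting boundary slopes with Ptolemy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hass, Rubinstein and Wang bounded the number of boundary slopes of essential immersed surfaces of genus at most $g$ in a one-cusped hyperbolic 3-manifold by a universal quadratic function of $g$. We give an elementary proof, in which minimal and pleated surfaces are replaced by one well-chosen triangulation and the inequalities of Ptolemy and Schur. We also correct the way the bound depends on the cusp length.
\end{abstract}

\section{Introduction.}

Let $M$ be a compact 3-manifold with torus boundary. A properly immersed surface $F$ in $M$ is called {\it essential} when it is $\pi_1$-injective and no proper homotopy moves it into $\partial M$. A slope $\alpha$ on $\partial M$ is a {\it boundary slope} if some essential $F$ has non-empty boundary made up of multiples of $\alpha$. Shalen asked the following.

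\begin{question}\label{q1}
If $M$ is hyperbolic and the genus of $F$ is bounded, can only finitely many boundary slopes occur?
\end{question}

Hatcher \cite{Ht} proved finiteness for embedded surfaces of arbitrary genus, and Baker \cite{Ba} showed that for immersed surfaces the restriction on genus is needed. Hass, Rubinstein and Wang \cite[Theorem 4.1]{HRW} answered Question~\ref{q1} with a bound that is quadratic in the genus and independent of $M$. This is the theorem we reprove.

The difficulty lies in bounding the length of $\partial F$ on the cusp by a multiple of $|\chi(F)|$. In \cite{HRW} the bound $2\pi|\chi(F)|$ comes from constructing a complete least area surface. The simplest earlier argument we know is that of Agol \cite[Lemma 4.1 and Theorem 5.1]{Ag} and Lackenby \cite{La}. There $F$ is homotoped to a pleated surface, and the induced metric is shown to have disjoint cusp neighborhoods at least as long as their images. The Gauss--Bonnet theorem then gives $2\pi|\chi(F)|$, and B\"or\"oczky's packing theorem \cite{Bo} improves this to the sharp bound $6|\chi(F)|$.

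We reach $6|\chi(F)|$ directly, without moving the surface, giving it a metric, or measuring any area. Each edge of an ideal triangulation of $F$ joins two horoballs, and we label it by their lambda length. We choose the triangulation minimizing $\sum abc$, where $a,b,c$ are the labels of a triangle. The bound then follows from a few lines of algebra.

The tools come from Penner's work on hyperbolic surfaces \cite{Pe}: lambda lengths, the formula for a horocyclic arc, the Ptolemy relation and simplicial coordinates. Our choice of triangulation imitates the convex hull construction of \cite{EP,Pe}. Lambda lengths in dimension three are studied in \cite{FKST,Mat}. What appears to be new is that Ptolemy's {\it inequality} is enough to make the simplicial coordinates non-negative, and that Schur's inequality then does the work of both Gauss--Bonnet and B\"or\"oczky's theorem.

To state the results we recall the notation of \cite{HRW}. For $d\ge1$, let ${\cal G}_d$ consist of the plane lattices whose non-zero vectors have length at least $d$ and whose fundamental domains have area at least $d^2\sqrt3$. Put
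$$
N(g,d)=\frac12\max_{\Lambda\in{\cal G}_d}\#\{v\in\Lambda : v\mbox{ is primitive and }|v|\le 2\pi g\}.
$$
Discs of diameter $d$ about the lattice points do not overlap, so $N(g,d)\le\frac12(4\pi g/d+1)^2$. The {\it cusp length} of $M$ is the length of a shortest closed geodesic on the maximal cusp torus. For hyperbolic $M$ we prove:

\begin{enumerate}
\item The boundary of an essential surface $F$ has total length at most $6|\chi(F)|$ (Theorem~\ref{length}).

\item Surfaces of genus at most $g$ have at most $N(1,d)$ boundary slopes if $g\le1$, and at most $N(g,d)+1$ if $g>1$. Here $d$ is the largest number for which the lattice of the maximal cusp lies in ${\cal G}_d$, and always $d\ge 1$ (Theorem~\ref{main}).
\end{enumerate}

The choice of $d$ needs comment. The introduction of \cite{HRW} announces the bound for some $d\ge1$, while Theorem 4.1 there takes $d$ to be the cusp length. The latter rests on the assertion, in Lemma 2.2 of that paper, that the cusp area is at least $\sqrt3$ times the square of the cusp length. Whenever this holds, our $d$ is the cusp length and our statement is identical to theirs. It does not always hold, and the theorem with $d$ equal to the cusp length is then false in general (Theorem~\ref{example}). So this change in the statement is a necessary correction.

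Section 2 collects two elementary facts about horoballs. The length bound is proved in Section 3 and the slopes are counted in Section 4, which completes the proof. Section 5 contains the counterexample and is not used elsewhere.

Unless we say otherwise, surfaces and 3-manifolds are orientable and connected.

\section{Preliminaries.}

In this section and the next, $M$ is compact, $\partial M$ is a non-empty union of tori, and ${\rm int}(M)={\mathbb H}^3/\Gamma$ has finite volume. Fix disjoint embedded open horoball neighborhoods of the cusps. They lift to a $\Gamma$-invariant family $\cal H$ of disjoint open horoballs, one for each boundary component of the universal cover $\widetilde M$. A loop $\gamma$ on $\partial M$ acts on a corresponding horosphere as a Euclidean translation. We write $L(\gamma)$ for the length of this translation.

The {\it lambda length} of two distinct horoballs $A,B\in\cal H$ is
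$$
[AB]=\exp\big(\tfrac12{\rm dist}(A,B)\big)\ \ge\ 1 .
$$
Let $B_A$ denote the point of the Euclidean plane $\partial A$ nearest to $B$.

\begin{lemma}\label{horoballs}
For distinct $A,B,C,D\in\cal H$,
\begin{equation}\label{corner}
|B_A-C_A|=\frac{[BC]}{[AB][AC]},
\end{equation}
\begin{equation}\label{ptolemy}
[AC][BD]\le [AB][CD]+[AD][BC].
\end{equation}
Moreover the lambda length takes only finitely many values below any given bound.
\end{lemma}

\bproof Use the upper half-space model, with $A$ the region above height 1. Let $B$ and $C$ touch the boundary plane at $z$ and $w$ and have Euclidean diameters $s$ and $t$. Then $[AB]^2=1/s$, $[AC]^2=1/t$ and $|B_A-C_A|=|z-w|$. Inversion in the unit sphere about $z$ sends $B$ to the region above height $1/s$, and $C$ to a ball of diameter $t/|z-w|^2$. Hence $[BC]^2=|z-w|^2/(st)$, which is (\ref{corner}).

Multiplying $|B_A-D_A|\le|B_A-C_A|+|C_A-D_A|$ by $[AB][AC][AD]$ gives Ptolemy's inequality (\ref{ptolemy}).

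Up to the action of $\Gamma$ there are finitely many choices of $A$, and the stabilizer of $A$ moves $z$ into a fixed parallelogram. Only finitely many disjoint balls with diameter between $R^{-2}$ and 1 can rest on this parallelogram. So finitely many values $[AB]\le R$ occur. \eproof

Now let $F$ be a compact surface with non-empty boundary, and let $f:(F,\partial F)\to(M,\partial M)$ be $\pi_1$-injective. A lift of $f$ to the universal covers sends each component of $\partial\widetilde F$ into a component of $\partial\widetilde M$. This assigns to it a horoball of $\cal H$, equivariantly under $\pi_1(F)$.

\begin{lemma}\label{distinct}
If $\chi(F)<0$, distinct components of $\partial\widetilde F$ have distinct horoballs. If $\chi(F)\ge0$, then $f$ is properly homotopic into $\partial M$.
\end{lemma}

\bproof If $\chi(F)<0$, the stabilizers of two distinct components of $\partial\widetilde F$ generate a free group of rank two. This cannot inject into the stabilizer of a horoball, which is abelian.

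Otherwise $F$ is a disc or an annulus. Only one horoball occurs, since a parabolic element preserves just one member of $\cal H$. Pushing the lift along geodesics toward the center of that horoball gives an equivariant homotopy into the cusp. \eproof

\section{Bounding boundary length.}

The following is the inequality of Agol and Lackenby.

\begin{theorem}\label{length}
Let $f:(F,\partial F)\to(M,\partial M)$ be $\pi_1$-injective, with $\chi(F)<0$, and let $\gamma_1,\dots,\gamma_n$ be the images of the boundary components of $F$. Then
$$
\sum_{i=1}^nL(\gamma_i)\le 6|\chi(F)|.
$$
\end{theorem}

Before the proof we fix some language. Collapse each component of $\partial F$ to a point. An {\it ideal triangulation} of $F$ divides the resulting closed surface into triangles whose vertices are exactly these $n$ points. Two sides of one triangle may be glued together. Ideal triangulations exist, and each has $2|\chi(F)|$ triangles.

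An ideal triangulation lifts to a tree of triangles whose vertices are the components of $\partial\widetilde F$. By Lemma~\ref{distinct} we may regard these vertices as distinct horoballs. We label an edge by the number $[AB]$, where $A$ and $B$ are the ends of any one of its lifts. The label does not depend on the lift or on the other edges. We use the same letter for an edge and its label, and $\sum_\Delta$ denotes a sum over the triangles, whose sides are called $a,b,c$.

\bproof Choose an ideal triangulation minimizing $\sum_\Delta abc$. One exists, because labels are at least 1 and take finitely many values below any bound. For an edge $e$ with triangles $(a,b,e)$ and $(p,q,e)$ on its two sides, set
$$
E(e)=\frac{a^2+b^2-e^2}{ab}+\frac{p^2+q^2-e^2}{pq}.
$$

{\it Step 1: $E(e)\ge0$.} If a single triangle $(e,e,b)$ lies on both sides of $e$, then $E(e)=2b/e>0$. Otherwise $e$ is a diagonal of a quadrilateral, with sides $a,b,p,q$ in cyclic order. Replacing $e$ by the other diagonal $e'$ gives another ideal triangulation, so by minimality $e(ab+pq)\le e'(aq+bp)$. Applying (\ref{ptolemy}) to a lift of the quadrilateral gives $ee'\le ap+bq$. Therefore
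$$
e^2(ab+pq)\le(ap+bq)(aq+bp)=pq(a^2+b^2)+ab(p^2+q^2).
$$
Dividing by $abpq$ gives $E(e)\ge0$.

\smallskip
{\it Step 2: $\sum_iL(\gamma_i)\le\sum_eE(e)$.} Suppose the $i$-th vertex has $k$ corners. Let $A$ be a lift of this vertex, and let $B^0,\dots,B^k$ be consecutive neighbors of $A$. The translation corresponding to $\gamma_i^{\pm1}$ carries $B^0_A$ to $B^k_A$, so $L(\gamma_i)\le\sum_{j=1}^k|B^{j-1}_A-B^j_A|$. By (\ref{corner}), a corner between sides $a$ and $b$, opposite a side $c$, contributes $c/(ab)$ to this sum. Adding over all corners,
$$
\sum_iL(\gamma_i)\ \le\ \sum_\Delta\frac{a^2+b^2+c^2}{abc}\ =\ \sum_e\frac{E(e)}{e}\ \le\ \sum_eE(e).
$$
The equality comes from grouping the terms $E(e)/e$ by triangles. The last inequality holds because $E(e)\ge0$ and $e\ge1$.

\smallskip
{\it Step 3: $\sum_eE(e)\le6|\chi(F)|$.} A triangle with sides $a\ge b\ge c$ contributes to $\sum_eE(e)$ the amount
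\begin{align*}
&\frac{a^2+b^2-c^2}{ab}+\frac{b^2+c^2-a^2}{bc}+\frac{c^2+a^2-b^2}{ca}\\
&\qquad=\ 3-\frac{(a-b)^2(a+b-c)+c(a-c)(b-c)}{abc}\ \le\ 3,
\end{align*}
and there are $2|\chi(F)|$ triangles. \eproof

{\bf Remarks.} (1) The estimate in Step 3 is Schur's inequality. When $a,b,c$ are the sides of a Euclidean triangle, it says that the cosines of the angles sum to at most $3/2$. The displayed identity shows that it holds for all positive $a,b,c$.

(2) For horocycles on a hyperbolic surface, $E(e)/e$ is Penner's simplicial coordinate and $E(e)\ge0$ is the Delaunay condition; see \cite{Pe,Sp}. In that setting $abc$ is proportional to the volume of the cone over a triangle in Minkowski space, which explains our choice of the quantity to minimize.

\section{Counting slopes.}

We now deduce the theorem of Hass, Rubinstein and Wang. The passage from length to the number of slopes follows \cite{HRW}.

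\begin{theorem}\label{main}
Let $M$ be a compact orientable 3-manifold, bounded by one torus, whose interior is complete hyperbolic of finite volume. Let $\ell$ be its cusp length, let $S$ be the area of its maximal cusp torus, and put
$$
d=\min\Big\{\ell,\ \big(S/\sqrt3\big)^{1/2}\Big\}.
$$
Then $d\ge\max\{1,\ell/\sqrt2\}$. The essential immersed surfaces of genus at most $g$ have at most $N(1,d)$ boundary slopes if $g\le1$, and at most $N(g,d)+1$ if $g>1$.
\end{theorem}

Since $N(g,d)\le N(g,1)\le\frac12(4\pi g+1)^2$, this gives a quadratic bound independent of $M$.

The lower bound on $d$ is the next lemma, whose main point is an observation of Adams \cite{Ad}. We include its proof. It uses Thue's classical theorem that a packing of the Euclidean plane by equal discs has density at most $\pi/\sqrt{12}$; see \cite{FT}. From now on $\cal H$ is the lift of the maximal cusp, $A\in\cal H$ is the region above height 1, and $\Lambda$ is the lattice of translations in $\Gamma$ preserving $A$.

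\begin{lemma}\label{adams}
$\ell\ge1$, $S\ge\sqrt3$ and $S\ge\ell^2\sqrt3/2$.
\end{lemma}

\bproof By maximality $A$ is tangent to $\delta A$ for some $\delta\in\Gamma$, and hence also to $\delta^{-1}A$. If $\tau\delta A=\delta^{-1}A$ with $\tau\in\Lambda$, then $\delta\tau$ would exchange $A$ and $\delta A$ and fix their point of tangency. This is impossible, as $\Gamma$ acts freely. So $\cal H$ contains two $\Lambda$-orbits of balls of diameter 1. Their vertical projections are disjoint discs of diameter 1, two for each fundamental domain of $\Lambda$. Thus $\ell\ge1$, and Thue's theorem gives $S\ge\sqrt3$. The same theorem, applied to discs of diameter $\ell$ centered on $\Lambda$, gives the last inequality. \eproof

\paragraph{\bf Proof of Theorem~\ref{main}.}
By Lemma~\ref{adams}, $d\ge\max\{1,\ell/\sqrt2\}$, and $\Lambda\in{\cal G}_d$ by the definition of $d$.

Let $F$ be essential, of genus at most $g$, with $n$ boundary components and boundary slope $\alpha$. Lemma~\ref{distinct} gives $\chi(F)<0$. By $\pi_1$-injectivity each boundary curve is then a non-zero multiple of $\alpha$, so Theorem~\ref{length} gives
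$$
nL(\alpha)\le6(2g-2+n).
$$
If $g\le1$, then $L(\alpha)\le6<2\pi$. If $g>1$ and $n\ge2$, then $L(\alpha)\le6g<2\pi g$. Slopes correspond to pairs $\pm v$ of primitive vectors of $\Lambda$, with $L(\alpha)=|v|$. So these two cases yield at most $N(1,d)$ and $N(g,d)$ slopes respectively.

If $g>1$ and $n=1$, then $\alpha$ lies in the kernel of $H_1(\partial M;{\mathbb Q})\to H_1(M;{\mathbb Q})$. By duality this kernel is one-dimensional, so at most one further slope arises. \eproof

{\bf Remarks.} (1) Cao and Meyerhoff \cite{CM} proved that $S\ge3.35$. Hence $d\ge\min\{\ell,1.39\}$, and the numerical bounds of \cite{HRW} for $d=1$ and $d=1.15$ are unaffected by our correction.

(2) Theorem~\ref{length} allows any number of cusps. It can therefore replace the length estimate used in Theorems 4.3, 4.5, 4.6 and 5.1 of \cite{HRW}, and in the quadratic bound of Li, Qiu and Wang \cite{LQW} for non-hyperbolic manifolds. We do not revisit the arguments about Seifert pieces in those papers.

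\section{An example with large cusp length.}

Here we show that $d$ cannot be replaced by $\ell$ in Theorem~\ref{main}.

\begin{theorem}\label{example}
There is a one-cusped hyperbolic 3-manifold of finite volume, with cusp length $\ell>5$, in which essential immersed surfaces of genus one realize two distinct boundary slopes. On the other hand $N(1,\ell)\le1$.
\end{theorem}

As in \cite{HP}, the long slopes come from totally geodesic surfaces. We use two standard results.

\begin{enumerate}
\item {\it Hyperbolic Dehn surgery} (\cite[Chapter 5]{Th}, \cite[Chapter E]{BP}). Fill all cusps but one of a finite volume hyperbolic 3-manifold $X$, along slopes whose lengths tend to infinity. The resulting manifolds $M_j$ are eventually hyperbolic of finite volume. The holonomies of the structures they induce on $X$ converge to that of the complete structure, and the developing maps converge smoothly on compact sets.

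\item {\it Stability} (\cite[Section 9]{Mar}). Let $G$ be a torsion-free geometrically finite Kleinian group. A representation $G\to{\rm PSL}_2({\mathbb C})$ is injective if it sends parabolics to parabolics and is close enough to the inclusion.
\end{enumerate}

\bproof If $\ell>5$, two vectors of length at most $2\pi$ span area at most $4\pi^2<\ell^2\sqrt3$. They cannot be independent in a lattice of ${\cal G}_\ell$, so $N(1,\ell)\le1$.

\smallskip
{\it A manifold with several cusps.} Let $P$ be the part of upper half-space on or above all the hemispheres of radius $1/\sqrt2$ centered at points of ${\mathbb Z}^2$. It has one ideal square face over each unit square centered on ${\mathbb Z}^2$, and its dihedral angles are right angles. Call the face centered over $(x,y)$ even or odd according to the parity of $x+y$. Let $Q=P/4{\mathbb Z}^2$. The maps
$$
\phi(x,y)=(x+2,-y),\qquad\psi(x,y)=(-x,y+2)
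$$
induce commuting, orientation-reversing isometric involutions of $Q$ which preserve parity. On ${\mathbb R}^2/4{\mathbb Z}^2$ neither has a fixed point, and $\phi\psi$ fixes only integer points. So $\phi$ and $\psi$ move every face, and the group $\{1,\phi,\psi,\phi\psi\}$ acts freely on the edges.

Glue the even faces in pairs by $\phi$ and the odd faces in pairs by $\psi$. Every edge separates an even face from an odd one. The edges are therefore identified in cycles of four, with total angle $2\pi$ and return map $(\psi\phi)^2=1$. Small horoballs of equal Euclidean diameter at the ideal vertices of the faces match up under the gluing. The result is a complete orientable hyperbolic manifold $X$ of finite volume. The region above height $1/\sqrt2$ is an embedded neighborhood of a cusp $C$. The horotorus $T$ at height $3/4$ lies in this region, and its shortest closed geodesic has length $16/3$.

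\smallskip
{\it Two surfaces.} The vertical planes $y=k$, for $k\in\mathbb Z$, form a family invariant under $\phi$ and $\psi$. They meet the faces of $P$ orthogonally and avoid the ideal vertices of those faces. In $Q$ they give four right-angled quadrilaterals, each with one puncture, which lies in $C$. These fit together, four corners at a vertex, into a complete totally geodesic surface in $X$, possibly disconnected or non-orientable.

A component made of $m$ quadrilaterals has $2m$ edges and $m$ vertices, so it is a punctured torus or Klein bottle. Passing to the orientation cover if necessary, we obtain a totally geodesic immersed surface $F_1$ of genus one and finite area, all of whose ends lie in $C$ with slope $(1,0)$. In the same way the planes $x=k$ give a surface $F_2$ with slope $(0,1)$. The groups $\pi_1(F_i)$ inject into $\pi_1(X)$ as finitely generated Fuchsian groups, whose parabolics are all conjugate into $\pi_1(C)$.

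\smallskip
{\it Filling.} Fill the cusps other than $C$ as in (1). The holonomy of $C$ stays parabolic. By (2), $F_1$ and $F_2$ are $\pi_1$-injective in $M_j$ for large $j$, and they are essential because their groups are non-abelian. By the convergence in (1), for large $j$ a small perturbation of $T$ is an embedded horotorus in $M_j$, and the length of its shortest closed geodesic tends to $16/3$. So the cusp length of $M_j$ eventually exceeds 5. \eproof

\end{document}
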